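# CP-violating new physics signals in $b\to s\gamma$ and $b\to s l^+l^-$ from inclusive $\Lambda_b$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider new physics that gives arbitrary phases to the Wilson coefficients $C_7$, $C_8$ and $C_9$. The usual inclusive probe of such phases, the CP asymmetry in $B\to X_s\gamma$, is limited by long-distance effects of order $1/m_b$. We show that the term responsible for its standard model uncertainty vanishes in $\Lambda_b\to X_s\gamma$. We then study a CP-odd triple product in polarized $\Lambda_b\to X_sl^+l^-$, which needs no strong phase. The CKM-leading charm loop, all factorizable quark loops and $C_9$ drop out of it exactly in QCD. We obtain the coefficient of ${\rm Im}\,C_7$ in closed form at $O(\alpha_s)$, together with its $1/m_b^2$ correction, and give the $O(\alpha_s)$ coefficient of ${\rm Im}\,C_8$. We estimate that the standard model background mimics a dipole phase of at most about $0.02$, compared with $0.16$ in $B\to X_s\gamma$.

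## I. Introduction

Future flavor factories will search for new CP-violating phases in $b\to s$ transitions. Large phases are already disfavored, so a useful observable must have (i) a small standard model (SM) background and (ii) a calculable response to the new phase. In this work we construct an inclusive observable with both properties. We use effective field theory, and turn to supersymmetric (SUSY) examples at the end.

With $\lambda_t=V_{ts}^*V_{tb}$ and $\epsilon_s=V_{us}^*V_{ub}/\lambda_t$, the effective Hamiltonian is

$$
H_{\rm eff}=-\frac{4G_F\lambda_t}{\sqrt2}\Big[\sum_{i=1}^{10}C_iO_i+\epsilon_s\sum_{i=1,2}C_i\,(O_i^c-O_i^u)\Big]. \tag{1}
$$

Here $O_{1,2}=O_{1,2}^c$ and $O_{3-6}$ are four-quark operators, and

$$
\begin{aligned}
O_7&=\frac{e\,m_b}{16\pi^2}\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu},&
O_8&=\frac{g_sm_b}{16\pi^2}\bar s_L\sigma^{\mu\nu}G_{\mu\nu}b_R,\\
O_9&=\frac{e^2}{16\pi^2}(\bar s_L\gamma_\mu b_L)(\bar l\gamma^\mu l),&
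O_{10}&=\frac{e^2}{16\pi^2}(\bar s_L\gamma_\mu b_L)(\bar l\gamma^\mu\gamma_5l).
\end{aligned} \tag{2}
$$

By $C_{7,8}$ we mean the usual effective coefficients. We allow $C_{7,8,9}$ to be arbitrary complex numbers, and take $C_{1-6}$ and $C_{10}$ to be real.

Kim, Ko and Lee [1] studied a four-parameter subset of this class. Building on Kagan and Neubert [2], they found that the direct asymmetry $A_{\rm CP}$ in $B\to X_s\gamma$ could reach $30\%$. They also argued that it is indispensable in a model-independent analysis of $b\to sl^+l^-$.

Benzke, Lee, Neubert and Paz [3] later showed that long-distance "resolved photon" terms dominate $A_{\rm CP}$ in the SM. The updated SM range is $-1.9\%<A_{\rm CP}<3.3\%$ [4]. Radiative corrections to these terms are being computed [5], but they do not determine the soft function involved. The background cancels in the untagged $B\to X_{s+d}\gamma$ asymmetry and in the difference of the charged and neutral asymmetries. In both cases, however, the signal still depends on poorly known soft functions [3].

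Triple products need no strong phase, and using them is an old idea. Examples are the normal $\tau$ polarization in $B\to X_s\tau^+\tau^-$ [6] and the T-odd asymmetries in $B\to K^*l^+l^-$ [7] and polarized $\Lambda_b\to\Lambda l^+l^-$ [8]. The exclusive ones require form factors. Inclusive radiative $\Lambda_b$ decays were treated in Ref. [9]. The closest analogue of our observable occurs in polarized top decay [10,11]. Ref. [11] gives its T-odd term at tree level, and notes that a phase in the vector coupling does not contribute there.

We go beyond these works in three respects.

- We show that the resolved terms which spoil the SM prediction for $A_{\rm CP}$ are absent for the $\Lambda_b$.
- We derive exact selection rules for an inclusive triple product in $\Lambda_b\to X_sl^+l^-$. They reduce its dependence on $C_7$ to an inclusive matrix element of two local currents.
- We calculate this matrix element, including the $O(\alpha_s)$ and $O(1/m_b^2)$ corrections.

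To our knowledge these results are new. The main formula is Eq. (32).

Sec. II introduces the observables. Sec. III contains the selection rules and the calculation. In Sec. IV we apply the result to the SUSY models of Ref. [1], and we conclude in Sec. V.

## II. Relevant observables

### A. $\Lambda_b\to X_s\gamma$

At lowest order in $\alpha_s$ and first order in $1/m_b$, the CP asymmetry is [3]

$$
A_{\rm CP}=A^{\rm dir}+\frac{\pi}{m_b}\Big\{{\rm Im}\frac{(1+\epsilon_s)C_2}{C_7}\,\tilde\Lambda_{17}^c-{\rm Im}\frac{\epsilon_sC_2}{C_7}\,\tilde\Lambda^u_{17}+4\pi\alpha_s\,{\rm Im}\frac{C_8}{C_7}\,\tilde\Lambda_{78}\Big\}. \tag{3}
$$

Here $A^{\rm dir}$ is perturbative, and our $C_2$ is called $C_1$ in Ref. [3]. The factorization behind Eq. (3) is carried out on operators, so the decaying hadron enters only through the $\tilde\Lambda$'s.

Both $\tilde\Lambda_{17}^u=\frac23h_{17}(0)$ and $\tilde\Lambda_{17}^c$ are linear in the soft function

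$$
h_{17}(\omega)=\int\frac{dr}{2\pi}e^{-i\omega r}\,
\frac{\langle H_b|\bar h(0)\,\Gamma^\perp_\alpha\,\bar n_\beta\, g_sG^{\alpha\beta}(r\bar n)\,h(0)|H_b\rangle}{2M_{H_b}} . \tag{4}
$$

In this expression $h$ is the static quark field, and $\bar n$ is the light-like photon direction, along which the Wilson lines run. The Dirac matrix $\Gamma_\alpha^\perp$ carries an index transverse to the photon.

The static Lagrangian does not involve the heavy quark spin, and the light degrees of freedom of the $\Lambda_b$ have spin zero. For $H_b=\Lambda_b$ the matrix element therefore has the form $(\bar u\Gamma_\alpha^\perp u)\,M^\alpha(r)$, with $M^\alpha$ independent of the spin. The vector $M^\alpha$ is invariant under rotations about the photon axis, so its transverse components vanish. Hence $h_{17}\equiv0$. The argument fails for a $B$ meson, whose light spin supplies a transverse vector.

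To the accuracy of Eq. (3), we thus have

$$
A_{\rm CP}(\Lambda_b\to X_s\gamma)=A^{\rm dir}+\frac{4\pi^2\alpha_s}{m_b}\,\tilde\Lambda_{78}^{\Lambda_b}\,{\rm Im}\frac{C_8}{C_7}. \tag{5}
$$

The last term vanishes in the SM, which leaves $A^{\rm dir}\approx0.7\%$ for the inputs of Ref. [3].

Two limitations remain. Terms of order $1/m_b^2$, such as $W$ exchange with the valence $u$ quark, are not included and need not be numerically small. Also, the response to new phases still involves $\tilde\Lambda_{78}$. We therefore turn to the dilepton mode.

### B. $\Lambda_b\to X_sl^+l^-$

$\Lambda_b$ baryons from $Z$ decays have a polarization $\mathcal P\sim0.5$ [12]. Let $\mathbf S$ be the unit vector along it, and let $\mathbf p_\pm$ be the $l^\pm$ momenta in the $\Lambda_b$ rest frame. We neglect the lepton masses and use units in which the pole mass is $m_b=1$. We write

$$
q=p_++p_-,\qquad s=q^2,\qquad t=1-s,\qquad a=\frac{\alpha_s}{3\pi}.
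$$

Define

$$
\tau=\mathbf S\cdot(\mathbf p_+\times\mathbf p_-),\qquad
\mathcal T(s)=\frac1{\mathcal P}\int d\Gamma\;\tau\;\delta(s-q^2). \tag{6}
$$

For the antibaryon, $\bar{\mathcal T}$ is defined with its own polarization and with $\mathbf p_+\leftrightarrow\mathbf p_-$. This is the CP image of Eq. (6). Our observable is

$$
\mathcal T_{\rm CP}=\tfrac12(\mathcal T-\bar{\mathcal T}). \tag{7}
$$

At lowest order in QED, the amplitude is proportional to the hadronic matrix element of $V_\mu\,\bar l\gamma^\mu l+C_{10}J_\mu\,\bar l\gamma^\mu\gamma_5l$, where

$$
\begin{gathered}
J^\mu=\bar s_L\gamma^\mu b_L,\qquad T^\mu=\bar s_L(\gamma^\mu\not q-q^\mu)b_R,\\
V=\sum_kc_kV_k=C_9J+\frac{2C_7}{s}T+\dots
\end{gathered} \tag{8}
$$

The $c_k$ run over $C_{1},\dots,C_9$ and $\epsilon_sC_{1,2}$. The omitted $V_k$ are time-ordered products of the electromagnetic current with the hadronic operators in Eq. (1). They contain all the long-distance loops.

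Choose the $z$ axis along $-\mathbf q$, with $\mathbf S$ in the $xz$ plane. Let $\mathbf n$ be the $l^-$ direction in the dilepton frame, reached by a boost along $z$. Then

$$
\tau=\tfrac12|\mathbf q|\sqrt s\,S_xn_y . \tag{9}
$$

In the dilepton frame the lepton tensor is $\delta^{ij}-n^in^j\pm i\epsilon^{ijk}n^k$ for left-handed and right-handed leptons respectively. These couple to $V\mp C_{10}J$, so that

$$
d\Gamma\propto(\delta^{ij}-n^in^j)\big[\langle V^i,V^j\rangle+C_{10}^2\langle J^i,J^j\rangle\big]
+2C_{10}\,\epsilon^{ijk}n^k\,{\rm Im}\langle J^i,V^j\rangle , \tag{10}
$$

where

$$
\langle A,B\rangle=\sum_X\delta^4(p_{\Lambda_b}-q-p_X)\,\langle X|A|\Lambda_b\rangle^*\langle X|B|\Lambda_b\rangle .
$$

## III. Model-independent analysis

### A. Exact selection rules

Since $\tau$ is linear in $n_y$, only the last term of Eq. (10) survives the integration over $\mathbf n$. Thus

$$
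\mathcal T=C_{10}\sum_k{\rm Im}(c_kw_k),
$$

where $w_k$ is an integral, with a real weight, of

$$
\langle J^z,V_k^x\rangle-\langle J^x,V_k^z\rangle . \tag{11}
$$

CP invariance of QCD gives $\bar{\mathcal T}$ by the replacement $c_k\to c_k^*$ with the same $w_k$. Therefore

$$
\mathcal T_{\rm CP}=C_{10}\sum_k{\rm Im}\,c_k\;{\rm Re}\,w_k . \tag{12}
$$

Every operator with a real coefficient drops out, whatever its strong phase. This includes the whole CKM-leading charm loop.

Next we adapt the argument of Christ and Lee for inclusive electroproduction [13]. Let $\Theta$ be time reversal followed by a rotation through $\pi$ about the $y$ axis. It has three properties.

- It leaves a $\Lambda_b$ at rest with spin $\pm\mathbf S$ invariant, up to a phase.
- It leaves the sum over $X$ invariant, because that sum projects onto a total momentum along $z$.
- It leaves the $0$, $x$ and $z$ components of $J$ invariant, up to a common phase.

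Since $\Theta$ is antiunitary, $\langle J^z,J^x\rangle$ is real. It therefore equals its complex conjugate $\langle J^x,J^z\rangle$.

It follows that (11) vanishes whenever $V_k=f(q)J$, for any complex function $f$. This removes $C_9$. It also removes all factorizable quark loops, including their $\rho$, $\omega$ and $\psi$ resonances, even when they are multiplied by $\epsilon_s$.

The $0$, $x$ and $z$ components of $T$ transform under $\Theta$ as those of $J$ do, so $w_7$ is real. We arrive at

$$
\mathcal T_{\rm CP}=C_{10}\,w_7\,\big[{\rm Im}\,C_7+r_8\,{\rm Im}\,C_8+r_u\,{\rm Im}\,\epsilon_s\big]. \tag{13}
$$

Here $r_8={\rm Re}\,w_8/w_7$, and $r_u$ is the corresponding ratio for the nonfactorizable part of $\sum_iC_i(O_i^c-O_i^u)$.

No expansion in $\alpha_s$ or $1/m_b$ has been used. Eq. (13) holds for any cuts on $q^2$ and the hadronic mass, and also with ${\rm sgn}\,\tau$ in place of $\tau$. The function $w_7$ involves only the local currents $J$ and $T$. We now calculate it for $m_s=0$ and without a hadronic mass cut.

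### B. Lowest order

Let $\zeta$ be the Pauli spinor of the $b$ quark. Up to a common factor, the $b\to s$ matrix elements in the dilepton frame are

$$
\mathbf J=(\zeta_1,\,i\zeta_1,\,-\zeta_2/\sqrt s),\qquad \mathbf T=(\zeta_1,\,i\zeta_1,\,-\sqrt s\,\zeta_2).
$$

Put $C_T=C_9+2C_7/s$ and $C_L=C_9+2C_7$, and let $\theta,\phi$ be the angles of $\mathbf n$. Eq. (10) gives $d\Gamma/ds$ as the average of $\frac32\Gamma_0t^2I$ over the directions of $\mathbf q$ and $\mathbf n$, where $\Gamma_0=\alpha^2G_F^2m_b^5|\lambda_t|^2/(768\pi^5)$ and

$$
\begin{aligned}
I={}&s(1+\mathcal PS_z)\big[(|C_T|^2+C_{10}^2)(1+\cos^2\theta)+4C_{10}{\rm Re}\,C_T\cos\theta\big]\\
&+(1-\mathcal PS_z)(|C_L|^2+C_{10}^2)\sin^2\theta\\
&+2\sqrt s\,\mathcal PS_x\sin\theta\;{\rm Re}\Big\{e^{i\phi}\big[(C_TC_L^*+C_{10}^2)\cos\theta+C_{10}(C_T+C_L^*)\big]\Big\}.
\end{aligned} \tag{14}
$$

The average is the familiar spectrum $\Gamma_0t^2D$, with $D=2s|C_T|^2+|C_L|^2+(1+2s)C_{10}^2$.

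The only term of $I$ that contributes to $\mathcal T$ is $-4t\,\mathcal PS_xn_yC_{10}\,{\rm Im}\,C_7/\sqrt s$. We have $|\mathbf q|=t/2$, and the averages of $S_x^2$, $n_y^2$, $|S_x|$ and $|n_y|$ are $\frac23$, $\frac13$, $\frac\pi4$ and $\frac12$. Hence

$$
\mathcal T_{\rm CP}=-\frac{\Gamma_0}{3}\,t^4C_{10}\,{\rm Im}\,C_7,\qquad
A_N\equiv\langle{\rm sgn}\,\tau\rangle=-\frac{3\pi}{4}\,\frac{\mathcal P\,t\,C_{10}\,{\rm Im}\,C_7}{\sqrt s\,D}. \tag{15}
$$

This has the same structure as the tree-level top quark result [11].

### C. Virtual corrections

The unpolarized $|C_9|^2$ term of the spectrum is known [14] to be corrected by a factor $1+a\,\omega_V$, with

$$
\begin{aligned}
\omega_V={}&-\frac{4\pi^2}{3}-8{\rm Li}_2(s)-4\ln s\ln t-\frac{2(5+4s)}{1+2s}\ln t\\
&-\frac{4s(1+s)(1-2s)}{t^2(1+2s)}\ln s+\frac{5+9s-6s^2}{t(1+2s)} .
\end{aligned} \tag{16}
$$

Write the correction to $w_7$ as $1+a\,\omega_N$. Soft and collinear singularities multiply both Born terms by the same factor. The virtual and real parts of $\omega_N-\omega_V$ are therefore separately finite, and we calculate this difference.

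Let $p$ and $p'$ be the $b$ and $s$ quark momenta. For a vertex $\Gamma$, introduce Feynman parameters through $\ell=\alpha p+\beta p'$, so that $\ell^2=\alpha^2+\alpha\beta t$. Apart from a multiple of $\Gamma$ that is the same for all vertices, the one-loop graph is

$$
a\int_{\alpha+\beta\le1}\!\!d\alpha\,d\beta\,\Big[-\frac{2\alpha\,\Gamma\not p'+\gamma^\rho\not\ell\,\Gamma\not\ell\,\gamma_\rho}{\ell^2}
+\frac12\Big(\frac1\epsilon-\ln\frac{\ell^2}{\mu^2}\Big)\gamma^\rho\gamma^\sigma\Gamma\gamma_\sigma\gamma_\rho\Big]. \tag{17}
$$

Put $K=-(\ln t)/s$ and $L=\ln(\mu^2/m_b^2)$. The integrals of $\alpha/\ell^2$, $\alpha(\alpha+\beta)/\ell^2$ and $\ln\ell^2$ are $K$, $K/2$ and $(tK-3)/2$.

Terms proportional to $q^\mu$ can be dropped. Between spinors, the Born vertices are then $J_0=\gamma^\mu$ and $T_0=\gamma^\mu-2p^\mu$. Eq. (17) gives

$$
a\big[(1/\epsilon+L-tK)\gamma^\mu-2Kp^\mu\big]\quad\text{and}\quad-2aK(t\gamma^\mu-2p^\mu)
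$$

for the two vertices. The $\overline{\rm MS}$ counterterm of the tensor current adds $aT_0/\epsilon$. Up to a common factor, we find

$$
\begin{aligned}
J&=[1-a(2-s)K]\,J_0+aK\,T_0,\\
T&=[1-aL-2aK]\,T_0+2asK\,J_0 .
\end{aligned} \tag{18}
$$

The mass in $O_7$ is now $\overline m_b(\mu)$.

The $J_0J_0$ and $T_0T_0$ terms cancel in (11), so $w_7$ is multiplied by $1-a[L+(4-s)K]$. In the unpolarized rate, the $J_0T_0$ and $J_0J_0$ terms are in the ratio $3s:(1+2s)$. That rate is therefore multiplied by $1-4aK(1-s^2)/(1+2s)$. The difference is

$$
(\omega_N-\omega_V)_{\rm virt}=-L+\frac{7+2s}{1+2s}\ln t . \tag{19}
$$

### D. Real corrections

**Kinematics.** Let $k$ be the gluon momentum, and put $x=2p\cdot k$, $y=2p'\cdot k$ and $w=t+y$. Relative to the Born term, the coupling and phase space give the measure $(a/t)\,dx\,dy$ on the region

$$
0<x<t,\qquad 0<y<\frac{x(t-x)}{1-x}. \tag{20}
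$$

We use two-component spinors in the $b$ rest frame. A bar on a $2\times2$ matrix denotes its adjugate. Write

$$
P=(p'+k)\cdot\sigma={\rm diag}(r_1,r_2),\qquad Q=q\cdot\sigma=1-P .
$$

Then $r_1r_2=y$, $r_1+r_2=w$ and $\Delta\equiv r_2-r_1=2|\mathbf q|$, so that $\Delta^2=w^2-4y$.

We write $p'\cdot\sigma=\eta\eta^\dagger$ and $k\cdot\sigma=\kappa\kappa^\dagger$. With $s_\psi=\sin\psi$ and $c_\psi=\cos\psi$, the spinors we need are

$$
\eta=\begin{pmatrix}\sqrt{r_1}s_\psi\\-\sqrt{r_2}c_\psi\end{pmatrix},\quad
\kappa=\begin{pmatrix}\sqrt{r_1}c_\psi\\ \sqrt{r_2}s_\psi\end{pmatrix},\quad
\tilde\kappa=\begin{pmatrix}\kappa_2\\-\kappa_1\end{pmatrix},\quad \rho=P\kappa .
$$

They satisfy $\kappa^\dagger\kappa=x$ and $\eta^\dagger\tilde\kappa=\sqrt y$. We abbreviate

$$
\begin{aligned}
d&=\eta^\dagger\kappa=-\Delta s_\psi c_\psi,& G&=d^2=x(w-x)-y,\\
H&=\kappa^\dagger\rho=wx-y,& N&=\sqrt2/(x\sqrt y).
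\end{aligned}
$$

**Amplitudes.** In the gauge $\varepsilon\cdot p=0$, gluon emission replaces a vertex $\Gamma$ by

$$
\frac{2\varepsilon\cdot p'}{y}\Gamma+\frac{f\Gamma}{y}-\frac{\Gamma f}{x},\qquad f=\not\varepsilon\not k .
$$

For both gluon helicities, $A$ and $B$, one can take $2\varepsilon\cdot p'/y=Nd$. The chiral blocks $(f_L,f_R)$ of $f$ are $(0,\sqrt2\tilde\kappa\kappa^\dagger)$ for $A$ and $(-\sqrt2\kappa\tilde\kappa^\dagger,0)$ for $B$.

Let $E=\bar\sigma\cdot e$, where $e$ is the dilepton polarization vector. The amplitudes are the following rows, acting on $\zeta$:

$$
\begin{aligned}
J_A(E)&=N\rho^\dagger E,& T_A(E)&=N\big[\rho^\dagger EQ-\sqrt y\,(\eta^\dagger EQ\tilde\kappa)\,\kappa^\dagger\big],\\
J_B(E)&=N\eta^\dagger E\,(d+\sqrt y\,\kappa\tilde\kappa^\dagger),\quad& T_B(E)&=Nd\,\eta^\dagger EQ .
\end{aligned} \tag{21}
$$

The three polarizations are $E=\sigma_x$, $\sigma_y$ and $\bar Q\sigma_z/\sqrt s$.

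**The triple product.** We include the weight $|\mathbf q|$ of Eq. (9) in the longitudinal polarization by defining $E_L=\Delta\bar Q\sigma_z/(2s)$. Integrating over the gluon azimuth is equivalent to averaging over the transverse spin direction. The weighted form of (11) is then proportional to

$$
F=\frac12\sum_{i=x,y}\big[T(\sigma_i)\,\sigma_i\,J(E_L)^\dagger-T(E_L)\,\sigma_i\,J(\sigma_i)^\dagger\big]. \tag{22}
$$

We will use

$$
\tfrac12\sum_{i=x,y}\sigma_iM\sigma_i={\rm diag}(M_{22},M_{11}),\qquad E_LQ=\tfrac12\Delta\sigma_z,\qquad(\bar Q-Q)E_L=-\frac{\Delta^2}{2s}\bar Q .
$$

At Born level $J=\eta^\dagger E$, $T=\eta^\dagger EQ$ and $\eta^\dagger=(0,\sqrt t)$, which gives $F_0=-t^3/(2s)$.

Inserting Eq. (21) into Eq. (22), we get

$$
\begin{aligned}
F_A/N^2={}&\rho^\dagger(\bar Q-Q)E_L\rho-\tfrac12\sqrt y\sum_i(\eta^\dagger\sigma_iQ\tilde\kappa)(\kappa^\dagger\sigma_iE_L\rho)+\sqrt y\,H\,\eta^\dagger E_LQ\tilde\kappa,\\
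F_B/N^2={}&d^2\,\eta^\dagger(\bar Q-Q)E_L\eta+d\sqrt y\,(\eta^\dagger\bar Q\tilde\kappa)(\kappa^\dagger E_L\eta)+\tfrac12\,d\,y\,\Delta s_\psi c_\psi\,\eta^\dagger\eta .
\end{aligned}
$$

Term by term, these become

$$
\begin{aligned}
-2sF_A/N^2&=\Delta^2(tH-xy)+y(t-y)G+sy(w-2x)H,\\
-2sF_B/N^2&=G\big[\Delta^2(t-x)+y(1-x)(t-y)+sy(w-x)\big].
\end{aligned} \tag{23}
$$

With $\Sigma=2tG+x(x-y)^2$, their sum is

$$
\frac{F_A+F_B}{F_0}=\frac{N^2\Sigma}{t}-\frac{2}{t^3}\Big[\frac{2(1-s^2)G}{x^2}+\frac{(x-y)^2}{x}+2s(t+x)-s(4-s)\frac yx\Big]. \tag{24}
$$

**The unpolarized rate.** This is $R=\frac12\sum_EJ(E)J(E)^\dagger$, with Born value $R_0=t(1+2s)/(2s)$. Eq. (21) gives

$$
\begin{aligned}
2sR_A/N^2&=(1+2s)(wH-xy)-2yH+xy^2,\\
2sR_B/N^2&=(1+2s)(w-x)G-4syG+2sxy^2,
\end{aligned}
$$

and hence

$$
\frac{R_A+R_B}{R_0}=\frac{N^2\Sigma}{t}+\frac{8s}{t(1+2s)} . \tag{25}
$$

**Integration.** The singular term $N^2\Sigma/t$ cancels between Eqs. (24) and (25). The remaining integrals over the region (20) are elementary if the $y$ integral is done first:

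$$
\begin{aligned}
\iint 1&=\tfrac12(1-s^2)+s\ln s,\\
\iint x&=\tfrac16t(2+5s-s^2)+s\ln s,\\
\iint y/x&=\tfrac14t(1+5s)+\tfrac12s(2+s)\ln s,\\
\iint 2G/x^2&=\tfrac12t(1-3s)-s^2\ln s,\\
\iint (x-y)^2/x&=\tfrac1{18}t(2-7s+11s^2)+\tfrac13s^3\ln s .
\end{aligned}
$$

The square bracket in Eq. (24) therefore integrates to

$$
X(s)=\frac{t}{36}\,(22-44s-107s^2+51s^3)-\frac{s^2}{6}\,(6+16s-9s^2)\ln s, \tag{26}
$$

and

$$
(\omega_N-\omega_V)_{\rm real}=-\frac{2X}{t^4}-\frac{4s\,(1-s^2+2s\ln s)}{t^2(1+2s)} . \tag{27}
$$

When Eqs. (16), (19) and (27) are added, all the denominators $1+2s$ cancel, and we obtain

$$
\omega_N=-L+5-\frac{4\pi^2}{3}-8{\rm Li}_2(s)-4\ln s\ln t-3\ln t-\frac{4s}{t}\ln s-\frac{2X(s)}{t^4}. \tag{28}
$$

**Checks.** The term $-L$ cancels the self-running of $\overline m_bC_7$. We can also apply Eqs. (18) and (21) to the unpolarized $O_7$–$O_9$ interference. They give the virtual term $-L-\frac83tK$ and the real integrand $N^2[\Sigma+\frac43xy(x-y)]/t$. After $\overline m_b(\mu)$ is converted to the pole mass, the same subtraction reproduces the known function $\omega_{79}(s)$ in Eq. (32) of Ref. [15].

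### E. The chromomagnetic operator

The one-loop matrix element of $O_8$ is $-(\alpha_s/4\pi)[F_8^{(7)}\langle O_7\rangle+F_8^{(9)}\langle O_9\rangle]$, with the functions given in Ref. [15]. The second term drops out by Sec. III A.

In real emission the gluon comes from the $O_8$ vertex, and only helicity $A$ contributes. Photon emission from the $s$ and $b$ lines replaces $C_7T_A$ by $C_7T_A-\frac13C_8U$, where

$$
U(E)=\sqrt2\,\Big[\frac{(\eta^\dagger E\tilde\kappa)\,\kappa^\dagger}{1-x}-\frac{\sqrt y\,\kappa^\dagger(\bar P\bar E+E)}{1-y}\Big]. \tag{29}
$$

This vanishes for $E=\bar Q$, as gauge invariance requires.

Using $U$ in place of $T$ in Eq. (22) gives $1/s$ times the square bracket below, whose two terms come from those of Eq. (29). At $O(\alpha_s)$, therefore,

$$
r_8=-\frac{\alpha_s}{4\pi}{\rm Re}\,F_8^{(7)}(s)+\frac{2a}{3t^4}\iint dx\,dy\,\Big[\frac{tG+(t-2x+H)H}{x(1-x)}-\frac{\Delta^2y}{1-y}\Big]. \tag{30}
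$$

At $s=0$ the bracket equals $(x-y)(2-y)/x$, and its integral is $4/9$. For $\mu=m_b$ one has ${\rm Re}\,F_8^{(7)}(0)=8\pi^2/27-44/9$. With $\alpha_s=0.22$ this gives $r_8(0)\approx0.04$. Resolved photon terms will correct $r_8$, but they cannot enter $w_7$.

### F. Power corrections and the final result

The $O_7$–$O_{10}$ interference has a local operator product expansion. Consider the moment of $p_+^\mu p_-^\nu-p_+^\nu p_-^\mu$ at fixed $q^2$. Its definition does not refer to the hadron velocity, a property also exploited for semileptonic $q^2$ moments [16]. It can thus be expanded in covariant operators with two antisymmetric indices.

The operators of dimension three are $\bar b\sigma^{\mu\nu}b$ and its dual. The spatial components of the dual have zero expectation value, by parity. The equation of motion reduces operators with derivatives to these two, plus operators containing the gluon field strength.

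At dimension five the latter have the form $\bar h\Gamma G^{\alpha\beta}h$. Their chromoelectric part has no forward matrix element, by the static equation of motion. Their chromomagnetic part has none in the $\Lambda_b$, whose light degrees of freedom are spinless.

To all orders in $\alpha_s$, and up to $O(1/m_b^3)$, the partonic $w_7$ is therefore multiplied only by the tensor charge $g_T=\langle\bar b\sigma^{12}b\rangle$. This is evaluated in a unit-normalized $\Lambda_b$ with spin along $z$.

The axial charge is conventionally written as $\langle\bar b\gamma^3\gamma_5b\rangle=1+\epsilon_b$, with $\epsilon_b=O(1/m_b^2)$ [17]. The two charges differ only in the sign of the contribution from the lower spinor components. In terms of the residual momentum $\boldsymbol\pi$, that contribution is

$$
\frac{\langle(\boldsymbol\sigma\cdot\boldsymbol\pi)\,\sigma_z\,(\boldsymbol\sigma\cdot\boldsymbol\pi)\rangle}{4m_b^2}=-\frac{\mu_\pi^2}{12m_b^2},\qquad\mu_\pi^2=\langle\boldsymbol\pi^2\rangle .
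$$

Hence

$$
g_T=1+\epsilon_b+\frac{\mu_\pi^2}{6m_b^2}. \tag{31}
$$

The last term is about $0.4\%$ for $\mu_\pi^2=0.5\ {\rm GeV}^2$. The factor $1+\epsilon_b$ also multiplies the spin correlations in inclusive semileptonic decay [17], so it cancels if $\mathcal P$ is calibrated there.

Collecting these results, we have

$$
\boxed{\;\mathcal T_{\rm CP}(s)=-\frac{\Gamma_0}{3}\,(1-s)^4\,g_T\,\frac{\overline m_b(\mu)}{m_b}\Big[1+\frac{\alpha_s}{3\pi}\,\omega_N(s)\Big]\,C_{10}\,\big[{\rm Im}\,C_7+r_8\,{\rm Im}\,C_8+r_u\,{\rm Im}\,\epsilon_s\big]\;} \tag{32}
$$

with $\omega_N$ given by Eqs. (26) and (28). The remaining QCD corrections to the coefficient of ${\rm Im}\,C_7$ are $O(\alpha_s^2)$ and $O(1/m_b^3)$. As usual, the expansion applies to bins in $s$ away from the endpoint.

For $\mu=m_b$ and $\alpha_s=0.22$, the correction takes the following values.

| $s$ | 0 | 0.1 | 0.2 | 0.3 |
|---|---|---|---|---|
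| $\omega_N$ | $-9.38$ | $-9.96$ | $-10.48$ | $-10.94$ |
| $a(\omega_N-\omega_V)$ | $-2.9\%$ | $-5.1\%$ | $-6.9\%$ | $-8.3\%$ |

The second row is the correction that remains if $\mathcal T_{\rm CP}$ is normalized to the $b\to ul\bar\nu$ spectrum at the same $q^2$.

### G. Comparison with $B\to X_s\gamma$

Let $\theta_7$ be the phase of $C_7/C_7^{\rm SM}$, with $|C_7|$ and $C_8$ at their SM values. The perturbative signal in $B\to X_s\gamma$ is then about $16\%\times\sin\theta_7$ (Eq. (13) of Ref. [3]). The SM spread of $\pm2.6\%$ [4] mimics $|\sin\theta_7|\approx0.16$.

In Eq. (32), the background mimics

$$
|\sin\theta_7|=|r_u\,{\rm Im}\,\epsilon_s/C_7|,\qquad{\rm Im}\,\epsilon_s\approx0.018 .
$$

We have not calculated $r_u$ completely, so the following numbers are estimates. At $s=0$, the two-loop virtual corrections [15,18] give $|r_u|\approx0.05$, which corresponds to $|\sin\theta_7|\approx0.003$. Even if long-distance effects raised $|r_u|$ to $|C_7|$ itself, the background would correspond to only $0.02$. The gain arises because the signal is no longer suppressed by a small strong phase.

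To see the size of the signal, take $m_b=4.8$ GeV, ${\rm Re}\,C_7=-0.30$, $C_9=4.3$ and $C_{10}=-4.2$. For $1<q^2<6\ {\rm GeV}^2$ one has $\int t^3s^{-1/2}ds=0.395$ and $\int t^2D\,ds=5.92$. To first order in ${\rm Im}\,C_7$, Eq. (15) gives

$$
A_N\approx0.66\,\mathcal P\;{\rm Im}\,C_7 . \tag{33}
$$

A sample of $6\times10^{12}$ $Z$ bosons [8] contains roughly $10^{11}$ $\Lambda_b$ baryons, and about $4\times10^5$ such decays with $l=e,\mu$. For an assumed efficiency of $10\%$ and no experimental background, the statistical error on ${\rm Im}\,C_7$ would be about $0.015$.

For comparison, Ref. [19] obtained $-0.064<{\rm Im}\,C_7<0.094$ at $95\%$ C.L. from $B\to K^*\gamma$. That range scales inversely with an absorptive amplitude assigned a $60\%$ uncertainty. Exclusive T-odd asymmetries will probably have better statistics than ours, but Eq. (32) needs no form factors.

## IV. SUSY models with gluino-mediated FCNC

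Ref. [1] multiplies the SM values of $C_{7,8,9}(M_W)$ by $\xi_7$, $1+\chi(\xi_7-1)$ and $1+\chi'(\xi_7-1)$, with real $\chi$ and $\chi'$. We use its inputs $C_7^{\rm SM}(M_W)=-0.22$ and $C_8^{\rm SM}(M_W)=-0.12$. Leading logarithmic running gives

$$
{\rm Im}\,C_7\approx0.67\,{\rm Im}\,C_7(M_W)+0.09\,{\rm Im}\,C_8(M_W),\qquad{\rm Im}\,C_8\approx0.70\,{\rm Im}\,C_8(M_W).
$$

With $r_8\approx0.04$, the combination measured by $\mathcal T_{\rm CP}$ is

$$
{\rm Im}\,C_7+r_8\,{\rm Im}\,C_8\approx-(0.15+0.014\chi)\,{\rm Im}\,\xi_7 . \tag{34}
$$

### A. $(LR)$ insertion

The asymmetry $A_{\rm CP}$ of Ref. [1] is proportional to $(0.37-0.18\chi)\,{\rm Im}\,\xi_7$, which vanishes near $\chi=2$. The $(LR)$ model with $m_{\tilde g}^2/\tilde m^2=0.3$ has $\chi=1.73$, and its $A_{\rm CP}$ was found to stay below about $1.3\%$. This is within the present SM uncertainty.

Eq. (34) has no such cancellation. For real parts near their SM values, it gives $|A_N|\approx0.11\,\mathcal P\,|{\rm Im}\,\xi_7|$.

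### B. $(LL)$ insertion

In this case $\chi'\neq0$, so $C_9$ also acquires a phase. By Sec. III A, $\mathcal T_{\rm CP}$ is exactly independent of $\chi'$. For equal gluino and squark masses $\chi=5.25$, and we find $|A_N|\approx0.15\,\mathcal P\,|{\rm Im}\,\xi_7|$ in the same approximation.

## V. Conclusions

We considered inclusive probes of new phases in $C_7$, $C_8$ and $C_9$. Heavy quark spin symmetry removes from $\Lambda_b\to X_s\gamma$ the $1/m_b$ term that dominates the SM uncertainty of $A_{\rm CP}(B\to X_s\gamma)$.

The triple product in polarized $\Lambda_b\to X_sl^+l^-$ is cleaner still. It is exactly independent of $C_9$ and of the CKM-leading charm loop, and its response to ${\rm Im}\,C_7$ is given through $O(\alpha_s)$ and $O(1/m_b^2)$ by Eq. (32). Up to a small admixture of ${\rm Im}\,C_8$, the dipole phase can thus be determined inclusively without using $A_{\rm CP}$.

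The improvement is a theoretical one. It gives no new bound from existing data, since the measurement requires polarized baryons from a $Z$ factory. Our value for the CKM-suppressed background is an estimate. An experimental analysis will also need QED corrections, and shape function effects in $w_7$ if the hadronic mass is cut. Such a cut leaves the selection rules intact.
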